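\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\def\R{\mathbb R}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title{Bottom of spectra and invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the bottom of the spectrum of a Riemannian manifold lies below the
essential spectrum, then a covering preserves it precisely when the covering
is amenable. We give a short proof of this theorem of Ballmann, Matthiesen,
and Polymerakis. The proof works directly with invariant means and needs
neither curvature bounds nor completeness.
\end{abstract}

\maketitle

\section{Introduction}
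\label{intro}

Passing from a Riemannian manifold to a covering space cannot lower the bottom
$\lambda_0$ of the spectrum. This note is about the case where it does not
raise it either. Fix a Riemannian covering $\pi\colon M_1\to M_0$ of connected
manifolds without boundary, complete or not. Write $M_i=\Gamma_i\backslash M$,
where $M$ is the common universal covering space and
$\Gamma_1\subseteq\Gamma_0$, and let $\pi_i\colon M\to M_i$ be the
projections. The covering $\pi$ is \emph{amenable} if the set
\[
  X=\Gamma_1\backslash\Gamma_0
\]
carries a mean which is invariant under the right action of $\Gamma_0$.
We denote the bottom of the essential spectrum by $\lambda_{\ess}$;
definitions are recalled in Section~\ref{secpre}.

Brooks \cite{Br1} discovered that the universal covering of a closed manifold
preserves $\lambda_0$ exactly when it is amenable. Burger \cite{Bur} and
Sunada \cite{Sun} found other approaches to coverings of closed manifolds.
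For non-compact $M_0$, Brooks \cite{Br2} and Roblin and Tapie \cite{RT}
treated normal coverings with suitable fundamental domains. The general result
reads as follows.

\begin{thm}\label{main}
Assume that $\lambda_{\ess}(M_0)>\lambda_0(M_0)$. Then $\pi$ is amenable if
and only if $\lambda_0(M_1)=\lambda_0(M_0)$.
\end{thm}

For complete manifolds with Ricci curvature bounded from below, this is the
main theorem of Ballmann, Matthiesen, and Polymerakis in \cite{BMP2}. They had
shown in \cite{BMP1} that amenability implies equality, by building test
functions from F\o{}lner sets. For the converse, they produce F\o{}lner sets
from a weighted Cheeger inequality, using Buser's local isoperimetric
inequality, the Bishop--Gromov inequality, and the Cheng--Yau gradient
estimate. Polymerakis \cite{Po} removed the assumptions on curvature and
completeness by combining the result of \cite{BMP2} with a study of Neumann
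spectra. Ballmann and Polymerakis gave a simplification in
\cite[Section 5.2]{BP1} and an extension to orbifolds in \cite{BP2}, where
the case of a closed base is settled first.

We prove both implications of Theorem~\ref{main} from the definition of
amenability. No isoperimetric or Poincar\'e inequality, fundamental domain,
or F\o{}lner set occurs, and there is no reduction to a compact base. Apart
from textbook facts, we use only the classical existence of positive
eigenfunctions (Theorem~\ref{positive}), which the proof in \cite{BMP2} uses
as well.

The main point is the following. The fiber of $\pi$ over $\pi_0(u)$ is
labelled by $X$, for every $u\in M$. Given a bounded function $a$ on $X$ and a
renormalized minimizing sequence $f_n$ on $M_1$, we sum $f_n^2$ over the fibers
with weights $a$. If $\lambda_0(M_1)=\lambda_0(M_0)$, the gradients of the
resulting functions on $M$ tend to zero locally in $L^1$. Their generalized
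limit is therefore a constant $\mu(a)$. Since $\Gamma_0$ fixes constants,
$\mu$ is invariant. The assumption on $\lambda_{\ess}(M_0)$ serves only to
ensure that $\mu\ne0$. In the other direction, we use an invariant mean to
average the logarithmic gradient of a positive eigenfunction on $M_1$.

Several ingredients are borrowed. The renormalization is that of Brooks
\cite{Br2} and Sullivan \cite{Su2}, and the cut-off in \eqref{mass} is the one
in the proof of \cite[Lemma 4.5]{BMP2}. Viewing a function on $M_1$ as an
equivariant family of functions on $M$ underlies Sunada's work \cite{Sun}.
Obtaining means as limits of squares of almost invariant vectors is standard
in the theory of amenability (see \cite{Ey}), and our limit is akin to the
closed currents which Plante \cite{Pl} and Sullivan \cite{Su1} obtain from
domains with small boundary. Ji, Li, and Wang \cite[Theorem 5.1]{JLW} already
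used a mean to push a supersolution down to $M_0$. They average a bounded
function, which they construct under curvature and volume assumptions.
Logarithmic gradients make such assumptions unnecessary.

\medskip
{\bf Structure of the article.}
Section~\ref{secpre} fixes the notation and recalls the facts that we need.
The invariant mean is constructed in Section~\ref{secmean}. In
Section~\ref{secfin}, we state and prove Theorem~\ref{main} in the more
general setting of Schr\"odinger operators.

\section{Preliminaries}
\label{secpre}

Let $N$ be a Riemannian manifold without boundary, possibly disconnected, with
Laplacian $\Delta=-\dive\nabla$, and let $V\in C^\infty(N)$. All functions are
real valued. As in \cite{BMP2}, set
\begin{align*}
  \lambda_0(N,V)
  &=\inf_{0\ne f\in C^\infty_c(N)}
    \frac{\int_N(|\nabla f|^2+Vf^2)}{\int_Nf^2},\\
  \lambda_{\ess}(N,V)
  &=\sup_{K\subseteq N\text{ compact}}\lambda_0(N\setminus K,V),
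\end{align*}
where $\inf\emptyset=\infty$. Compactly supported Lipschitz functions give the
same infimum. We omit $V$ from the notation if $V=0$.

\subsection{Positive eigenfunctions}
By a \emph{$\lambda$-eigenfunction} we mean a smooth solution of
$(\Delta+V)\vf=\lambda\vf$, with no integrability condition.

\begin{thm}\label{positive}
If $N$ is connected and $\lambda=\lambda_0(N,V)$ is finite, then $N$ carries a
positive $\lambda$-eigenfunction.
\end{thm}

See \cite[Theorem 1]{FS} and \cite[Theorem 2.1]{Su2}, and
\cite[Theorem 3.1]{BP1} for the statement in this generality. For closed $N$,
one takes the first eigenfunction. Otherwise one takes a limit of first
Dirichlet eigenfunctions of an exhaustion, normalized at a point. This
involves only local elliptic estimates.

Let $\vf$ be any positive $\lambda$-eigenfunction on $N$ and
$Y=\nabla\log\vf$. Then $\dive Y+|Y|^2=V-\lambda$, that is,
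\begin{equation}\label{riccati}
  \int_N\big(\eta|Y|^2-\la\nabla\eta,Y\ra\big)=\int_N(V-\lambda)\eta
  \quad\text{for all $\eta\in C^\infty_c(N)$.}
\end{equation}
Taking $\eta=f^2$ with $f\in C^\infty_c(N)$ and completing the square gives
the familiar identity
\begin{equation}\label{square}
  \int_N|\nabla f-fY|^2=\int_N\big(|\nabla f|^2+(V-\lambda)f^2\big).
\end{equation}
Since $\nabla(\vf f)-\vf fY=\vf\nabla f$, substituting $\vf f$ for $f$ yields
\begin{equation}\label{renorm}
  \lambda_0(N,V)-\lambda
  =\inf_{0\ne f\in C^\infty_c(N)}
   \frac{\int_N|\nabla f|^2\vf^2}{\int_Nf^2\vf^2}\ge0.
\end{equation}

\subsection{Unfolding the covering}
For $x=\Gamma_1h\in X$, the local isometry $p_x=\pi_1\circ h\colon M\to M_1$
does not depend on the representative $h$. We have
\begin{equation}\label{equi}
  \pi\circ p_x=\pi_0
  \quad\text{and}\quad
  p_{xg}=p_x\circ g\quad\text{for all $g\in\Gamma_0$.}
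\end{equation}
Call an open, relatively compact set $B\subseteq M$ \emph{small} if $\pi_0$ is
injective on $B$. Every point of $M$ has a small neighborhood. For small $B$,
the map $(x,u)\mapsto p_x(u)$ is a bijection from $X\times B$ to
$\pi^{-1}(\pi_0(B))$, since $\Gamma_0$ acts simply transitively on the fibers
of $\pi_0$. Hence
\begin{equation}\label{unfold}
  \sum_{x\in X}\int_Bw\circ p_x=\int_{\pi^{-1}(\pi_0(B))}w
\end{equation}
for every continuous function $w\ge0$ on $M_1$.

\subsection{Means and limits}
A \emph{mean} on $X$ is a linear functional $\mu$ on $\ell^\infty(X)$ such
that $\mu(1)=1$ and $\mu(a)\ge0$ for $a\ge0$. It is \emph{invariant} if
$\mu(g^*a)=\mu(a)$ for all $a\in\ell^\infty(X)$ and $g\in\Gamma_0$, where
$(g^*a)(x)=a(xg)$.

We fix a linear functional $\Lim$ on the space of bounded real sequences with
$\liminf\le\Lim\le\limsup$, for example the limit along a free ultrafilter.

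\section{A criterion for amenability}
\label{secmean}

The following lemma takes the place of the isoperimetric and counting
arguments in \cite{BMP2}.

\begin{lem}\label{mean}
Let $w_n\in C^\infty_c(M_1)$ be non-negative functions such that
\begin{enumerate}
\item\label{ha}
for every compact $C\subseteq M_0$, the sequence $\int_{\pi^{-1}(C)}w_n$ is
bounded and $\int_{\pi^{-1}(C)}|\nabla w_n|\to0$;
\item\label{hb}
for some compact $L\subseteq M_0$, we have
$\liminf\int_{\pi^{-1}(L)}w_n>0$.
\end{enumerate}
Then $\pi$ is amenable.
\end{lem}

\begin{proof}
For $a\in\ell^\infty(X)$, set
\[
  T_na=\sum_{x\in X}a(x)\,w_n\circ p_x.
\]
The sum is locally finite, since $w_n$ has compact support and $\Gamma_0$ acts
properly discontinuously. Thus $T_na$ is a smooth function on $M$. Applying
\eqref{unfold} to $w_n$ and $|\nabla w_n|$, we see from (\ref{ha}) that
$\int_B|T_na|$ is bounded and $\int_B|\nabla T_na|\to0$ for every small $B$,
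and hence for every compact $B\subseteq M$. Therefore
\[
  \eta\mapsto\Lim\int_M\eta\,T_na
\]
is a well defined linear functional on $C^\infty_c(M)$. It vanishes on
$\dive Z$ for every smooth vector field $Z$ with compact support, because
\[
  \int_M(\dive Z)\,T_na=-\int_M\la Z,\nabla T_na\ra\to0.
\]
Since $M$ is connected and orientable, these divergences are exactly the
$\eta\in C^\infty_c(M)$ with $\int_M\eta=0$. (This is the de Rham isomorphism
$H_c^{\dim M}(M)\cong\R$.) Hence there is a unique number $\mu(a)$ such that
\begin{equation}\label{const}
  \Lim\int_M\eta\,T_na=\mu(a)\int_M\eta
  \quad\text{for all $\eta\in C^\infty_c(M)$.}
\end{equation}

Clearly $\mu$ is linear, and $\mu(a)\ge0$ for $a\ge0$. For $g\in\Gamma_0$,
\eqref{equi} gives
\[
  T_n(g^*a)\circ g=\sum_{x\in X}a(xg)\,w_n\circ p_{xg}=T_na.
\]
As $g$ preserves volume, we get
$\int_M\eta\,T_n(g^*a)=\int_M(\eta\circ g)\,T_na$, and so $\mu(g^*a)=\mu(a)$
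by \eqref{const}.

Finally, choose small sets $B_1,\dots,B_k$ whose projections cover $L$, and
$\eta\in C^\infty_c(M)$ with $\eta\ge\sum_i1_{B_i}$. Then
$\int_M\eta\,T_n1\ge\int_{\pi^{-1}(L)}w_n$ by \eqref{unfold}. Hence $\mu(1)>0$
by (\ref{hb}), and $\mu/\mu(1)$ is an invariant mean on $X$.
\end{proof}

\section{Back to the bottom of the spectrum}
\label{secfin}

Let $V_0\in C^\infty(M_0)$ satisfy $\lambda_0(M_0,V_0)>-\infty$, and let
$V_1$ and $V$ be its lifts to $M_1$ and $M$. Theorem~\ref{main} is the case
$V_0=0$ of the next result, which also contains \cite[Theorem 4.1]{BMP2}.

\begin{thm}\label{mains}
For $\pi$ and $V_0$ as above, the following hold.
\begin{enumerate}
\item\label{ma}
If $\lambda_0(M_1,V_1)=\lambda_0(M_0,V_0)<\lambda_{\ess}(M_0,V_0)$, then $\pi$
is amenable.
\item\label{mb}
If $\pi$ is amenable, then $\lambda_0(M_1,V_1)=\lambda_0(M_0,V_0)$.
\end{enumerate}
\end{thm}

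Both parts use the well known monotonicity
\begin{equation}\label{mono}
  \lambda_0(\pi^{-1}(U),V_1)\ge\lambda_0(U,V_0)
  \quad\text{for all open $U\subseteq M_0$.}
\end{equation}
For connected $U$, it follows by lifting a positive
$\lambda_0(U,V_0)$-eigenfunction from $U$ to $\pi^{-1}(U)$ and applying
\eqref{renorm}. The general case follows, since $\lambda_0$ of a disjoint
union is the infimum of $\lambda_0$ over the parts.

\begin{proof}[Proof of Theorem~\ref{mains}.\ref{ma}]
Let $\lambda=\lambda_0(M_0,V_0)$, let $\vf_0$ be a positive
$\lambda$-eigenfunction on $M_0$, and put $\vf=\vf_0\circ\pi$. Write
$\|\cdot\|$ for the $L^2$-norm on $M_1$ with weight $\vf^2$. Since
$\lambda_0(M_1,V_1)=\lambda$, \eqref{renorm} provides
$f_n\in C^\infty_c(M_1)$ with $\|f_n\|=1$ and $\|\nabla f_n\|\to0$. We check
that Lemma~\ref{mean} applies to $w_n=f_n^2$. We have
\[
  \int_{M_1}w_n\vf^2=1
  \quad\text{and}\quad
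  \int_{M_1}|\nabla w_n|\vf^2\le2\|f_n\|\,\|\nabla f_n\|\to0.
\]
This gives hypothesis (\ref{ha}), since $\vf\ge\min_C\vf_0>0$ on
$\pi^{-1}(C)$.

As $\lambda_{\ess}(M_0,V_0)>\lambda$, there are a compact $K\subseteq M_0$ and
$\delta>0$ with $\lambda_0(M_0\setminus K,V_0)\ge\lambda+\delta^2$. By
\eqref{mono} and \eqref{renorm},
\[
  \delta\|f\|\le\|\nabla f\|
  \quad\text{for all $f\in C^\infty_c(M_1\setminus\pi^{-1}(K))$.}
\]
Let $\chi$ be the lift to $M_1$ of a smooth function $M_0\to[0,1]$ which
equals $1$ near $K$ and has compact support $L$. Taking $f=(1-\chi)f_n$, we
obtain
\begin{equation}\label{mass}
\begin{split}
  1&\le\|\chi f_n\|+\|(1-\chi)f_n\|\\
   &\le\|\chi f_n\|+\delta^{-1}\|f_n\nabla\chi\|+\delta^{-1}\|\nabla f_n\|\\
   &\le c\,\Big(\int_{\pi^{-1}(L)}w_n\Big)^{1/2}+\delta^{-1}\|\nabla f_n\|,
\end{split}
\end{equation}
where $c=(1+\delta^{-1}\max|\nabla\chi|)\max_L\vf_0$. The last term tends to
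zero, and hypothesis (\ref{hb}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mains}.\ref{mb}]
This time, let $\lambda=\lambda_0(M_1,V_1)$. By \eqref{mono}, $\lambda$ is
finite and it suffices to show that $\lambda_0(M_0,V_0)\ge\lambda$. Let $\mu$
be an invariant mean on $X$ and $\psi$ a positive $\lambda$-eigenfunction on
$M_1$. Each $\psi\circ p_x$ is a positive $\lambda$-eigenfunction of
$\Delta+V$ on $M$. Hence the vector fields
\[
  Y_x=\nabla\log(\psi\circ p_x),\qquad x\in X,
\]
satisfy \eqref{riccati} and \eqref{square} on $M$. The right hand side of
\eqref{square} does not depend on $x$. Choosing $f=1$ near a given compact set
$B\subseteq M$, we conclude that $\sup_x\int_B|Y_x|^2<\infty$. By the Riesz
representation theorem, applied on each such $B$, there is a unique vector
field $Y\in L^2_{\mathrm{loc}}$ on $M$ with
\begin{equation}\label{average}
  \int_M\la Y,Z\ra=\mu\Big(x\mapsto\int_M\la Y_x,Z\ra\Big)
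\end{equation}
for all square integrable vector fields $Z$ with compact support. By
\eqref{equi}, we have $g^*Y_x=Y_{xg}$ for all $g\in\Gamma_0$. Since $\mu$ is
invariant, it follows that $g^*Y=Y$. Thus $Y$ is the lift of a vector field
$\bar Y\in L^2_{\mathrm{loc}}$ on $M_0$.

Let $0\le\eta\in C^\infty_c(M)$. Inserting $|Y_x|^2\ge2\la Y_x,Y\ra-|Y|^2$
into \eqref{riccati} for $Y_x$, we get
\[
  \int_M\la Y_x,2\eta Y-\nabla\eta\ra-\int_M\eta|Y|^2
  \le\int_M(V-\lambda)\eta
  \quad\text{for all $x\in X$.}
\]
Applying $\mu$ and using \eqref{average} gives
\[
  \int_M\big(\eta|Y|^2-\la\nabla\eta,Y\ra\big)\le\int_M(V-\lambda)\eta.
\]
The same inequality then holds on $M_0$, for $\bar Y$, $V_0$, and all
$0\le\eta\in C^\infty_c(M_0)$. Indeed, both sides are linear in $\eta$, so by
a partition of unity we may assume that $\supp\eta\subseteq\pi_0(B)$ with $B$
small, and then lift $\eta$ to $B$. Taking $\eta=f^2$ with
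$f\in C^\infty_c(M_0)$, we arrive at
\[
  \int_{M_0}\big(|\nabla f|^2+(V_0-\lambda)f^2\big)
  \ge\int_{M_0}|\nabla f-f\bar Y|^2\ge0.
\]
Hence $\lambda_0(M_0,V_0)\ge\lambda$.
\end{proof}

\end{document}
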